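\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\0}{\emptyset}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\thick}{\Theta}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Co-meager semifilters and weak $P$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D35, 03E05. Secondary: 22A15}
\keywords{semifilter, O.K. set, weak $P$-set, independent matrix, minimal left ideal}

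\begin{abstract}
Brian and Verner proved that every co-meager semifilter carries a $\cc$-O.K. ultrafilter, and deduced that some minimal left ideal of $(\w^*,+)$ is a weak $P$-set. We give a short, self-contained proof.

Inside a co-meager semifilter we find smaller semifilters on which \emph{every} ultrafilter is $\cc$-O.K. The required ultrafilter is an increasing union of these. No independent linked family is used, and no step of the construction is spent on the O.K. property.
\end{abstract}

\maketitle

\section{Introduction}

The point of this paper is that a filter can be $\cc$-O.K. merely because it is maximal. We use this to give a simpler proof of the main theorem of Brian and Verner \cite[Theorem 5.4]{BV}: on every co-meager semifilter there is an ultrafilter that is $\cc$-O.K., and so is a weak $P$-filter. For the semifilter $[\w]^\w$ this is Kunen's theorem from \cite{Kun}, which we do not assume.

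The proof in \cite{BV} follows Kunen's. It starts from an independent linked family and runs a recursion with two kinds of steps, one deciding a set and the other adding O.K. witnesses for a sequence of sets. Brian's later proof \cite{Br2}, which also covers uncountable regular cardinals, has the same two kinds of steps and uses the step-families of Baker and Kunen \cite{BK}. We keep only the steps that decide sets. The linked family, the enumeration of sequences, and the verification that the witnesses can be added consistently all become unnecessary.

The earlier work closest in method is Gryzlov's (\cite{Gr1}; see \cite{Gr2}). His \emph{matrix points} are $\cc$-O.K. points of $\w^*$ obtained from an ordinary independent matrix. The use of such a matrix for this purpose, and of diagonal unions like the sets $V_y$ below, should be credited to him. Keeping a filter maximal subject to the independence of a family is a device from Shelah's constructions of regular ultrafilters (\cite[Section VI.3]{Sh}; see also \cite{MS}). Our contribution is Lemma~\ref{lem:key}, which joins the two ideas in the setting of semifilters: a filter that is maximal in this sense already contains the diagonal unions.

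In Section~\ref{sec:prelims}, we fix terminology and prove the one classical fact about co-meager semifilters that is needed. In Section~\ref{sec:main}, we prove the theorem. In Section~\ref{sec:applications}, we recover the consequences for $(\w^*,+)$ drawn in \cite{BV}.

\section{Preliminaries}\label{sec:prelims}

Write $X \sub^* Y$ when $X \setminus Y$ is finite. A family $\S \sub \mathcal P(\w)$ is a \emph{semifilter} if $\w \in \S$, $\0 \notin \S$, and $\S$ is closed under $\sub^*$-supersets. A \emph{filter on} $\S$ is a semifilter $\F \sub \S$ closed under finite intersections, and the maximal ones are the \emph{ultrafilters on} $\S$. We use two facts about them. The first is Zorn's Lemma, and the second follows by considering the filter generated by $\F \cup \{X\}$.
\begin{itemize}
\item[(U1)] If all finite intersections of members of $\B$ lie in $\S$, then $\B$ extends to an ultrafilter on $\S$.
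\item[(U2)] A filter $\F$ on $\S$ is an ultrafilter on $\S$ if and only if it contains every $X$ such that $X \cap F \in \S$ for all $F \in \F$.
\end{itemize}

The space $\w^*$ of free ultrafilters on $\w$ has the clopen base consisting of the sets $X^* = \set{p \in \w^*}{X \in p}$. A filter $\F$ on any semifilter determines the nonempty closed set $\hat\F = \bigcap_{F \in \F}F^*$. By compactness, every neighborhood of $\hat\F$ includes some $F^*$ with $F \in \F$. A closed $K \sub \w^*$ is a \emph{weak $P$-set} if no countable subset of $\w^* \setminus K$ accumulates at a point of $K$. When $\hat\F$ is such a set, $\F$ is called a \emph{weak $P$-filter}.

Baire category in $\mathcal P(\w)$ refers to the topology of the Cantor space $2^\w$. The following is due to Talagrand \cite{Tal} and, independently, to Jalali-Naini.

\begin{proposition}\label{prop:blocks}
For every co-meager semifilter $\S$ there are pairwise disjoint finite sets $J_n$, $n < \w$, such that the union of any infinitely many of them is in $\S$.
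\end{proposition}
\begin{proof}
Take dense open sets $U_0 \supseteq U_1 \supseteq \cdots$ with $\bigcap_n U_n \sub \S$. Choose consecutive finite intervals $J_n$ and sets $a_n \sub J_n$ such that $X \cap J_n = a_n$ implies $X \in U_n$. To do so, given the left endpoint $k$ of $J_n$, go through the finitely many binary strings $u$ of length $k$, each time lengthening one nonempty string $v$ until all extensions of $u^\frown v$ lie in $U_n$. The final $v$ determines $J_n$ and $a_n$.

For infinite $M \sub \w$, the set $\bigcup_{n \in M}a_n$ lies in infinitely many $U_n$, hence in $\S$. So does its superset $\bigcup_{n \in M}J_n$ lie in $\S$.
\end{proof}

\section{Weak $P$-filters from maximality}\label{sec:main}

This section contains the whole proof of the main theorem. We begin with Kunen's notion from \cite{Kun}. A closed $K \sub \w^*$ is \emph{$\cc$-O.K.} if, given neighborhoods $U_1,U_2,\dots$ of $K$, one can find neighborhoods $W_y$ of $K$, for $y \in 2^\w$, with $W_{y_1} \cap \dots \cap W_{y_n} \sub U_n$ whenever $n \geq 1$ and $y_1,\dots,y_n$ are distinct. We call a filter $\F$ $\cc$-O.K. when $\hat\F$ is. Equivalently, for all $Y_1 \supseteq Y_2 \supseteq \cdots$ in $\F$ there are $V_y \in \F$, for $y \in 2^\w$, such that
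\begin{equation}\tag{$*$}
V_{y_1} \cap \dots \cap V_{y_n} \sub^* Y_n \quad \text{for all $n \geq 1$ and distinct } y_1,\dots,y_n.
\end{equation}

\begin{lemma}[Kunen]\label{lem:okweak}
Every $\cc$-O.K. filter $\F$ is a weak $P$-filter.
\end{lemma}
\begin{proof}
Given $p_1,p_2,\ldots \in \w^* \setminus \hat\F$, choose decreasing $Y_n \in \F$ with $Y_n \notin p_n$, and take $V_y \in \F$ as in $(*)$. Then $V_y \in p_n$ for fewer than $n$ values of $y$. So for all but countably many $y$, the neighborhood $V_y^*$ of $\hat\F$ contains no $p_n$.
\end{proof}

\begin{theorem}[Brian and Verner]\label{thm:main}
On every co-meager semifilter $\S$ there is an ultrafilter that is $\cc$-O.K., and therefore a weak $P$-filter.
\end{theorem}

Fix a co-meager semifilter $\S$. We first copy the standard independent matrix (see \cite{Kun,JvM}; the coding by finite functions is Simon's) onto the blocks given by Proposition~\ref{prop:blocks}.

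\begin{lemma}\label{lem:matrix}
There are sets $A(x,y) \sub \w$, for $x,y \in 2^\w$, such that
\begin{enumerate}
\item[(a)] $A(x,y) \cap A(x,y')$ is finite whenever $y \neq y'$;
\item[(b)] $A(x_1,y_1) \cap \dots \cap A(x_n,y_n) \in \S$ whenever $x_1,\dots,x_n$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Re-index the sets from Proposition~\ref{prop:blocks} as $J_{k,t}$, where $k < \w$ and $t$ is one of the finitely many maps $\{0,1\}^k \to \{0,1\}^k$. Put
$$A(x,y) = \bigcup \set{J_{k,t}}{t(x \rest k) = y \rest k}.$$
A block $J_{k,t}$ occurs in both $A(x,y)$ and $A(x,y')$ only if $y \rest k = y' \rest k$, which gives (a). For (b), the strings $x_i \rest k$ are distinct for all large $k$. For each such $k$ some $t$ sends every $x_i \rest k$ to $y_i \rest k$, so the intersection includes infinitely many blocks.
\end{proof}

From now on $s$, with or without a subscript, denotes a function from a finite subset of $2^\w$ into $2^\w$. Let $C_s = \bigcap_{x \in \dom s}A(x,s(x))$, with $C_\0 = \w$. For $R \sub 2^\w$ define
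$$\S_R = \set{X \sub \w}{X \cap C_s \in \S \text{ for every } s \text{ with } \dom s \sub R}.$$
We have $\w \in \S_R$ by (b), and $\S_R \sub \S$ by taking $s = \0$. Since $\S_R$ is closed under $\sub^*$-supersets, it is a semifilter.

\begin{lemma}\label{lem:key}
If $R$ is infinite, then every ultrafilter on $\S_R$ is $\cc$-O.K.
\end{lemma}
\begin{proof}
Let $\F$ be an ultrafilter on $\S_R$, and let $Y_1 \supseteq Y_2 \supseteq \cdots$ be in $\F$. Pick distinct $x_1,x_2,\ldots \in R$ and put
$$V_y = \bigcup_{i \geq 1} \big( Y_i \cap A(x_i,y) \big).$$

Suppose $F \in \F$ and $\dom s \sub R$, and choose $i$ with $x_i \notin \dom s$. Since $F \cap Y_i \in \F \sub \S_R$,
$$V_y \cap F \cap C_s \ \supseteq\ (F \cap Y_i) \cap C_{s \cup \{(x_i,y)\}} \ \in\ \S.$$
Thus $V_y \cap F \in \S_R$ for all $F \in \F$, and (U2) gives $V_y \in \F$.

To check $(*)$, let $y_1,\dots,y_n$ be distinct and let $m \in (V_{y_1} \cap \dots \cap V_{y_n}) \setminus Y_n$. For each $j$ there is an $i$ with $m \in Y_i \cap A(x_i,y_j)$, and necessarily $1 \leq i < n$. Two values of $j$ must share the same $i$. Hence $m$ lies in one of the finitely many sets $A(x_i,y_j) \cap A(x_i,y_l)$ with $i < n$ and $j \neq l$, and each of these is finite by (a).
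\end{proof}

It remains to pass from ultrafilters on the semifilters $\S_R$ to an ultrafilter on $\S$. As in \cite{Ku0}, each subset of $\w$ is decided at the cost of finitely many elements of $R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathcal P(\w) = \set{X_\alpha}{\alpha < \cc}$. We choose $\F_\alpha$ and $s_\alpha$ recursively so that, with $R_\alpha = 2^\w \setminus \bigcup_{\beta < \alpha} \dom s_\beta$,
\begin{enumerate}
\item $\F_\alpha$ is an ultrafilter on $\S_{R_\alpha}$ that includes $\F_\beta \cup \{C_{s_\beta}\}$ for every $\beta < \alpha$;
\item $\dom s_\alpha \sub R_\alpha$, and either $X_\alpha \in \F_\alpha$ or $X_\alpha \cap F \cap C_{s_\alpha} \notin \S$ for some $F \in \F_\alpha$.
\end{enumerate}

Let $\F_0$ be any ultrafilter on $\S_{R_0}$. For $\alpha > 0$, each finite intersection of the sets that (1) asks $\F_\alpha$ to contain includes a set $F \cap C_{s_\beta}$ with $\beta < \alpha$ and $F \in \F_\beta$. This set is in $\S_{R_\alpha}$: if $\dom s \sub R_\alpha$, then $s_\beta \cup s$ is a function with domain inside $R_\beta$, so $F \cap C_{s_\beta} \cap C_s \in \S$. Hence (U1) provides $\F_\alpha$. If $X_\alpha \in \F_\alpha$, let $s_\alpha = \0$. Otherwise (U2) gives $F \in \F_\alpha$ with $X_\alpha \cap F \notin \S_{R_\alpha}$, and we let $s_\alpha$ witness this.

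The union $\F = \bigcup_{\alpha < \cc}\F_\alpha$ is a filter on $\S$ containing every $C_{s_\alpha}$. By (2) and (U2), it is an ultrafilter on $\S$. Each $R_\alpha$ omits fewer than $\cc$ points of $2^\w$, so each $\F_\alpha$ is $\cc$-O.K. by Lemma~\ref{lem:key}. As $\cc$ has uncountable cofinality, any sequence $Y_1 \supseteq Y_2 \supseteq \cdots$ in $\F$ lies in a single $\F_\alpha$, which then contains sets $V_y$ satisfying $(*)$. So $\F$ is $\cc$-O.K., and it is a weak $P$-filter by Lemma~\ref{lem:okweak}.
\end{proof}

\begin{remark}
A linked family serves in \cite{Kun} and \cite{BV} to guarantee that any finitely many of the witnesses $V_y$ are jointly compatible with the filter built so far. In Lemma~\ref{lem:key} the witnesses are tested one at a time, and each turns out to be in the filter already. Their joint compatibility therefore needs no argument.
\end{remark}

\section{Applications to algebra}\label{sec:applications}

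For completeness, we now derive \cite[Theorem 6.2]{BV} from Theorem~\ref{thm:main}. The deduction is essentially that of Brian and Verner.

Let $X - n = \set{m \in \w}{m+n \in X}$. The shift $\sigma$ and the addition on $\w^*$ are given by
$$\sigma(q) = \set{X}{X - 1 \in q}, \qquad p+q = \set{X}{\set{n}{X - n \in q} \in p}.$$
The map $p \mapsto p+q$ is continuous, and its values lie in the closure of the \emph{orbit} $\set{\sigma^n(q)}{n < \w}$. A nonempty $L \sub \w^*$ with $\w^* + L \sub L$ is a \emph{left ideal}. Every left ideal includes a minimal one, and every minimal left ideal is closed and contains an idempotent \cite[Corollary 2.6]{HS}. An idempotent $e$ is \emph{minimal} if it lies in a minimal left ideal, and \emph{left-maximal} if $e+f = e$ implies $f+e = f$ for every idempotent $f \in \w^*$.

Let $\thick$ be the semifilter of \emph{thick} sets, those including intervals of every finite length. It is co-meager, because the sets including an interval of a given length form a dense open set. The next lemma is essentially one direction of \cite[Lemma 3.2]{Br1}.

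\begin{lemma}\label{lem:thick}
Let $\F$ be an ultrafilter on $\thick$ and let $L = \hat\F$. Then $\sigma^{-1}[L] = L$, and $\w^* + q = L$ for every $q \in L$. In particular, $L$ is a minimal left ideal.
\end{lemma}
\begin{proof}
If $Z$ is thick, so are $Z \cap (Z-1)$ and $Z \cap (Z+1)$. Taking $Z = X \cap F$ for $X,F \in \F$ and using (U2), we see that $\F$ is closed under $X \mapsto X \pm 1$. Hence $q \in L$ if and only if $\sigma(q) \in L$.

Let $q \in L$ and $K = \w^*+q$. The orbit of $q$ lies in $L$, so $K$ is a nonempty compact subset of $L$. Since $\sigma(p+q) = \sigma(p)+q$, the filter $\G = \set{X}{K \sub X^*}$ is closed under $X \mapsto X-1$. So for $X \in \G$ all the sets $X \cap (X-1) \cap \dots \cap (X-n)$ are nonempty, which means that $X$ is thick. Now $\F \sub \G \sub \thick$ gives $\G = \F$, and so $K = L$.
\end{proof}

\begin{theorem}[Brian and Verner]\label{thm:algebra}
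Some minimal left ideal $L$ of $(\w^*,+)$ is a weak $P$-set. For any such $L$,
\begin{enumerate}
\item $p+q \in L$ exactly when $q \in L$, for all $p,q \in \w^*$;
\item the idempotents in $L$ are both minimal and left-maximal;
\item there is a minimal left ideal $M$ such that no homeomorphism of $\w^*$ onto itself carries $L$ to $M$.
\end{enumerate}
\end{theorem}

The existence of idempotents as in (2) was first proved in ZFC by Zelenyuk \cite{Zel}.

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
The existence of $L$ follows from Theorem~\ref{thm:main}, applied to $\thick$, and Lemma~\ref{lem:thick}.

Now let $L$ be any minimal left ideal that is a weak $P$-set. Then $L = \w^*+q$ for each $q \in L$, so $\set{X}{L \sub X^*}$ is a filter on $\thick$, as in the last proof. If $\F$ is an ultrafilter on $\thick$ extending it, then $\hat\F \sub L$ is a left ideal. Thus $L = \hat\F$, and Lemma~\ref{lem:thick} applies to $L$.

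For (1), only the case $q \notin L$ needs an argument. Here the orbit of $q$ misses $L$, because $\sigma^{-1}[L] = L$. As $L$ is a weak $P$-set, the closure of the orbit misses $L$ too, and this closure contains $p+q$.

For (2), an idempotent $e \in L$ is minimal by definition. If $e+f = e$, then $f \in L$ by (1). So $f = r+e$ for some $r \in \w^*$, and $f+e = r+e+e = f$.

For (3), take $q \in \w^*$ containing $P = \set{2^k}{k < \w}$, and a minimal left ideal $M \sub \w^*+q$. If $X \in p+q$ with $p \in \w^*$, then for some $a \neq b$ the set $(X-a) \cap (X-b)$ is in $q$, and so is infinite. This is false for $X = P+n$, which belongs to $\sigma^n(q)$. Hence the orbit of $q$ misses $M$, while its closure includes $M$. So $M$ is not a weak $P$-set, and (3) follows.
\end{proof}

\end{document}
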